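\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ish}{I^\sharp}
\newcommand{\bH}{\overline{H}}
\newcommand{\bX}{\overline{X}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The exact range of $2$-torsion in instanton homology of Dehn surgeries}
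\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $K\subset S^3$ is a nontrivial knot and the framed instanton homology of some positive surgery on $K$ has no $2$-torsion. We show that $\ish(S^3_r(K);\Z)$ has no $2$-torsion if and only if $r>m(K)$, where $m(K)$ is an integer computed from the Alexander polynomial. For knots with positive lens space surgeries, $m(K)=-4\Upsilon_K(1)$. We also decide which cables have such a surgery, and thereby find L-space knots all of whose nonzero surgeries have $2$-torsion. The proof uses the blow-up formula to attach to $K$ an ideal of elliptic functions, and compares this ideal in characteristics $0$ and $2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
This paper asks which Dehn surgeries on a nontrivial knot $K\subset S^3$ have $2$-torsion in the framed instanton homology $\ish$ of Kronheimer and Mrowka \cite{KM-yaft}. Li and Ye \cite{LY1} found $2$-torsion for the slopes $1,1/2,1/4$ on every such knot, and for every nonzero integral slope on a non-fibered knot.

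Following Ghosh and Miller Eismeier \cite{GME}, we call a nontrivial knot \emph{torsion-averse} if $\ish(S^3_r(K);\Z)$ has no $2$-torsion for some rational $r>0$. Negative slopes are covered by the mirror knot. Li and Ye \cite{LY2} later proved that such a $K$ is an instanton L-space knot and that $r>2g-1$, where $g$ is the genus. The bound was raised to $r>4\lceil g/2\rceil$ in \cite{GME}. By \cite{LY3,GME} the slopes without $2$-torsion form a half-line. Its endpoint was unknown even for the torus knot $T_{p,q}$, where \cite{GME} places it between $pq-p-q$ and $pq-2$.

We determine the endpoint for every torsion-averse knot. Write $\F=\Z/2$.

\begin{thm}\label{thm:main}
Suppose $K$ is torsion-averse, and let $m=m(K)$ be the integer computed from $\Delta_K$ in Definition \ref{defn:m}. For $r\in\Q$, the group $\ish(S^3_r(K);\Z)$ has no $2$-torsion if and only if $r>m$. Moreover, for coprime $p$ and $q\ge1$,
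\[
\dim \ish(S^3_{p/q}(K);\F)=\begin{cases} qm+|p-qm| & p/q\ne m,\\ m+2& p/q=m.\end{cases}
\]
\end{thm}

To define $m$, introduce the torsion coefficients $V_s$ of $K$ by
\begin{equation}\label{eq:Vs}
\sum_{s\in\Z}V_{|s|}T^s=\frac{\Delta_K(T)-1}{T-2+T^{-1}}.
\end{equation}
Consider the ring $P=\Z[x^{\pm1},v]$, with the derivation $\partial$ and the element $u$ given by
\begin{equation}\label{eq:flow}
\partial x=xv,\qquad \partial v=2(x-x^{-1}),\qquad u=4(x+x^{-1})-v^2.
\end{equation}
Then $\partial u=0$, and $\partial$ vanishes only at the points $p_\pm=(\pm1,0)$, where $u=\pm8$. In the completed local ring of $P\otimes\C$ at $p_\pm$ there are coordinates $a,b$ in which $u\mp8=ab$ and $\partial$ is a function of $ab$ times $a\partial_a-b\partial_b$ (Lemma \ref{lem:normal}).

\begin{defn}\label{defn:m}
Suppose $K$ is an instanton L-space knot. Let $\fa_\pm$ be the ideal of the completed local ring at $p_\pm$ generated by $a^s(ab)^{V_s}$ and $b^s(ab)^{V_s}$ for $s\ge0$. Define
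\[
I_K=\{f\in P: f\in\fa_+\text{ and }f\in\fa_-\}\qquad\text{and}\qquad m(K)=2\dim_\F P/(I_K,2,v).
\]
\end{defn}

For the right-handed trefoil, $I_K=(x^2-1,v)$ and $m=4$. In general $m$ has the following lower bounds. Put $d(K)=\min_{s\ge0}(s+2V_s)$. For Heegaard Floer L-space knots this is $-\Upsilon_K(1)$ \cite{OSS}.

\begin{thm}\label{thm:bounds}
Suppose $K$ is a nontrivial instanton L-space knot of genus $g$. Then $m(K)$ is divisible by $4$, and $m(K)\ge\max\{4d(K),2g\}$. If $8\nmid g$, then $m(K)>2g$.
\end{thm}

The bound $4d(K)$ is attained by a large class of knots.

\begin{thm}\label{thm:lens}
Suppose $K$ is nontrivial, $p$ is a positive integer, and $S^3_p(K)$ is a lens space or, more generally, the double branched cover of an alternating link. Let $\sigma$ be the changemaker vector of this surgery. Then $K$ is torsion-averse and
\[
m(K)=-4\Upsilon_K(1)=p-\#\{i:\sigma_i\text{ is odd}\}.
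\]
In particular, $m(T_{p,q})=pq-N$ for coprime $p,q\ge2$, where $N$ is the number of squares of odd side in the dissection of a $p\times q$ rectangle by the Euclidean algorithm.
\end{thm}

For example, $m(T_{2,2g+1})=4g$, which is about twice the earlier bound, and $m(T_{n,n+1})=4\lfloor n^2/4\rfloor$. The pretzel knot $P(-2,3,7)$ has $m=16$.

Our last theorem, together with Theorem \ref{thm:lens}, lists the nonzero surgeries without $2$-torsion on all iterated torus knots. Let $K_{p,q}$ be the cable with winding number $p\ge2$, and set $m=0$ for the unknot $U$.

\begin{thm}\label{thm:cable}
Suppose $K$ is nontrivial. Then $K_{p,q}$ is torsion-averse if and only if $K$ is torsion-averse and $q\ge p\,m(K)-1$. In that case
\[
m(K_{p,q})=p^2m(K)+m(T_{p,\,q-pm(K)}).
\]
\end{thm}

Two consequences show that Theorem \ref{thm:main} cannot be simplified in the obvious ways.
\begin{itemize}
\item The $(2,3)$-cable of $T_{2,3}$ is an instanton L-space knot with the same Alexander polynomial as $T_{3,4}$, but it is not torsion-averse. Thus the converse of the theorem of \cite{LY2} is false. The Alexander polynomial determines the range of slopes only when that range is nonempty.
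\item The $(2,7)$-cable of $T_{2,3}$ is torsion-averse with $m=16$, while $4d=12$ and $2g=10$. Thus $m$ is not given by the bounds of Theorem \ref{thm:bounds}.
\end{itemize}

If $\Delta_K(\zeta^2)\neq0$ for all $p$-th roots of unity $\zeta$ and $S^3_{p/q}(K)$ has no irreducible $SU(2)$-representation, then its framed instanton homology has no $2$-torsion (see \cite{LY2,GME}). Hence the slope bounds for $SU(2)$-abelian surgeries in those papers improve as follows.

\begin{cor}
Suppose $K$ is nontrivial, $p,q>0$ are coprime, and $\Delta_K(\zeta^2)\ne0$ whenever $\zeta^p=1$. If $S^3_{p/q}(K)$ is $SU(2)$-abelian, then $p/q>m(K)\ge4d(K)$.
\end{cor}

We do not classify all torsion-averse knots. Nor do we decide whether every rational homology sphere without $2$-torsion is an instanton L-space. Theorem \ref{thm:cable} uses the dimension formula of \cite{GME}, which its authors base partly on forthcoming work. Theorems \ref{thm:main}--\ref{thm:lens} do not use \cite{GME}.

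\subsection{Strategy of the proof}
The group $\ish(Y;\C)$ sees only one of the two eigenvalues $u=\pm8$ of the operator $u=4\mu(\mathrm{pt})$. These eigenvalues collide modulo $2$, so we work in a $2$-adic family which contains both. We obtain it by summing with the orbifold $Z_3$ with local coefficients. Kronheimer and Mrowka suggested $Z_3$ as a framing device in \cite[\S7]{KM-rel}.

In this family, the reversed trace of $n$-surgery turns a Floer class into a power series. By the blow-up formula \cite{FS}, the series is a standard factor times an elliptic function with a pole of order at most $n$. These functions form an ideal. Over $\Q$, a residue pairing identifies the quotient with the Floer homology of the zero-surgery, and this forces the ideal to be generated by $I_K$. For a torsion-averse knot the same holds integrally. The threshold slope is then read off from the smallest pole order in the ideal modulo $2$.

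Several ingredients have precedents. The blow-up formula was combined with the surgery triangle by Baldwin and Sivek \cite{BS-L}. Lim's theorem \cite{Lim} was applied to L-space knots in \cite{LPS}. Ideals attached to knots by cobordism maps appear in \cite{KM-conc,DS}. Lemma \ref{lem:sphere} is a relation for embedded spheres of the kind found by Ruberman, Fintushel--Stern and Wieczorek \cite{FS,Wi}. The ideal $\fa_\pm$ is the staircase of Ozsv\'ath and Szab\'o \cite{OS-lens}. The framing shift in Theorem \ref{thm:cable} resembles the one in the satellite formula of Lewark and Zibrowius \cite{LZ}.

\section{Preliminaries}

\subsection{Basic setups}
Let $\Z_2$ be the $2$-adic integers. Let $\Lambda=\Z_2[[\tau-1]]$, with maximal ideal $\fm$, and let $\Lambda_{(2)}$ be its localization at the prime $(2)$. A subscript $\Q$ means tensoring with $\Q$.

Let $S^2_3$ be the sphere with three orbifold points of order $2$, and let $Z=S^1\times S^2_3$. Suppose $Y$ is a closed connected oriented $3$-manifold with a $1$-cycle $w$ as bundle data. The sphere $S^2_3$ makes $Y\#Z$ admissible. Its singular instanton complex, with the local system given by holonomy along the singular set, is finitely generated and free over $\Z[\tau^{\pm1}]$; see \cite[\S3.9]{KM-yaft} and \cite[\S2]{KM-rel}. We write
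\[
H(Y,w)\qquad\text{and}\qquad\bH(Y,w)
\]
for its homology with coefficients in $\Lambda$ and in $\F=\Lambda/\fm$, respectively. Cobordisms are summed with $[0,1]\times Z$ along a framed arc. They induce maps, into which we may insert classes $\mu(\Sigma)$ after tensoring with $\Q$.

The product of $S^2_3$ with a pair of pants gives maps
\[
H(Y,w)\otimes H(Y',w')\to H(Y\#Y',w\cup w'),
\]
compatible with cobordisms, and $D^2\times S^2_3$ gives a unit. So $R=H(S^3)$ is a commutative ring and all cobordism maps are $R$-linear. The orbifold $Z$ has two flat connections. They are nondegenerate, differ in grading by $2$, and are exchanged by an involution $\epsilon$. Thus $R=\Lambda[\epsilon]/(\epsilon^2-1)$, a local ring with residue field $\F$.

Put $z=\mu(\mathrm{pt})$ and $u=4z$. Up to sign, $u$ is the Pontryagin class of the basepoint fibration, so it is an integral operator \cite{Fr}. Let $\delta$ be the operator of a point on the singular set. By \cite[\S2.3]{KM-rel} we have $\delta^2+z=\tau^2+\tau^{-2}$. The three-strand case of the main computation of \cite{KM-rel} gives $2\delta=\pm(\tau^3-\tau^{-1})\epsilon$ on $R$. Placing the point in $D^2\times S^2_3$, we see that $u$ acts on every $H(Y,w)$ as the scalar
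\[
u=-\tau^6+6\tau^2+3\tau^{-2}\equiv\tau^{-2}(\tau-1)^8\pmod 2.
\]
We use only the following consequences:
\begin{itemize}
\item $u\in\fm$, and $R$ is free of finite rank over $\Z_2[[u]]$;
\item $u^2-64$ is a unit in $\Lambda_{(2)}$;
\item $R_\Q$ is flat over $\Q[z]$, and $R_\Q\otimes_{\Q[z]}D\ne0$ for every nonzero finite-dimensional module $D$ supported at $z=\pm2$.
\end{itemize}

Call $(Y,w)$ \emph{minimal} if $\dim\bH(Y,w)$ equals the rank of $H(Y,w)$ over $\Lambda$. In that case, cancelling unit entries of the differential leaves a complex with zero differential. So $H(Y,w)$ is free and $\bH(Y,w)=H(Y,w)/\fm H(Y,w)$.

\begin{lem}\label{lem:compare}
We have $\dim\bH(Y,w)=2\dim\ish(Y,w;\F)$.
\end{lem}
\begin{proof}
The local system is trivial over $\F$. Let $\omega\subset Z$ be an arc joining two components of the singular set. We first show that adding $\omega$ to the bundle data does not change the dimension.

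The singular set is the closure of the trivial $3$-braid. Insert a crossing between two adjacent strands. In the resulting unoriented skein triangle \cite[Theorem 6.8]{KM-unknot}, the third link meets a sphere in one point. It has no flat connections, so its homology vanishes. Two such steps change the singular set into a knot $L$ of winding number $3$ without changing the homology, with or without $\omega$. Since $H_1(S^1\times S^2,L;\F)=0$, the two choices of bundle data for $L$ are equivalent. This proves the claim.

Now $\omega$ meets the torus around one singular component once. Place the summand $Y$ inside the solid torus it bounds. Apply excision \cite[Theorem 5.6]{KM-unknot} to this torus and to the torus around one component of the Hopf link that defines $\ish(S^3)$. We obtain
\[
I(Y\#Z,w\cup\omega;\F)\otimes\ish(S^3;\F)\cong I(Z,\omega;\F)\otimes\ish(Y,w;\F).
\]
Finally $\dim I(Z,\omega;\F)=2$ by the claim for $Y=S^3$.
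\end{proof}

\begin{lem}\label{lem:torus}
Suppose $Y$ contains an embedded torus $T$ with $w\cdot T$ odd. Then $H(Y,w)\otimes\Lambda_{(2)}=0$.
\end{lem}
\begin{proof}
The Floer homology of the admissible $3$-torus is $\Z^2$, and $u^2=64$ on it \cite{BD,Fr}. Split the cylinder on $Y\#Z$ along the boundary of $T\times D^2$, and put two point classes in $T\times D^2$. It follows that $u^2-64$ annihilates $H(Y,w)$.
\end{proof}

We need two further standard results. The first is the \emph{blow-up formula} \cite{FS}. Blow up a cobordism, with exceptional sphere $E$, and insert $e^{t\mu(E)}$. This multiplies the cobordism map by $B(t)$ if $w\cdot E$ is even, and by $\pm S(t)$ if $w\cdot E$ is odd. Here
\[
B=e^{-zt^2/6}\sigma_3(t)=1+O(t^4),\qquad S=e^{-zt^2/6}\sigma(t)=t+O(t^3)
\]
lie in $\Q[z][[t]]$. They are built from the Weierstrass functions with roots $e_3=-z/3$ and $e_{1},e_2=z/6\pm\frac12\sqrt{z^2-4}$. The series $B$ is even and $S$ is odd. Put
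\[
\xi=B/S,\qquad\eta=d\xi/dt,\qquad x=\xi^2,\qquad v=2\eta/\xi.
\]
Then $x=\wp-e_3$, and the differential equation of $\wp$ becomes
\begin{equation}\label{eq:curve}
\eta^2=x^2-zx+1.
\end{equation}
It follows that $x$, $v$, $u$ and $\partial=d/dt$ satisfy \eqref{eq:flow}.

The second is Fukaya's \emph{connected sum theorem} \cite{Fu}, in the rational form for two admissible summands; see \cite[\S7.4]{Don}, \cite[\S9]{Sca} and, for singular connections, \cite[\S5]{Xie}. Suppose $(Y,w)$ is admissible, with Floer homology $A=I(Y,w;\Q)$. Then $H(Y,w)_\Q$ is the homology of the cone of $z\otimes1-1\otimes z$ on $A\otimes_\Q R_\Q$. The map from the target of the cone is induced by the $1$-handle cobordism $Y\sqcup Z\to Y\#Z$. Since $A$ is finite-dimensional and $R_\Q$ is torsion-free over $\Q[z]$, the map $z\otimes1-1\otimes z$ is injective. So the $1$-handle induces an isomorphism
\begin{equation}\label{eq:fukaya}
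A\otimes_{\Q[z]}R_\Q\cong H(Y,w)_\Q.
\end{equation}

\begin{rem}
We apply the blow-up formula, the connected sum theorem and the surgery triangle in the presence of $Z$ and its local system. The cited proofs carry over for the usual reasons. They stretch necks and cut down moduli spaces in regions disjoint from the singular set. The sphere $S^2_3$ excludes reducible solutions on the piece that contains the singular set. A bubble on the singular set lowers the dimension by at least $4$ and removes none of the constraints, so it does not occur in cut-down spaces of dimension at most $1$. The weight of a solution is given by a curvature integral over the singular set, so it depends only on the homotopy class and is compatible with the gluings.
\end{rem}

\subsection{The exact triangles}
For a knot $K$ and $n\in\Z$, write $Y_n=S^3_n(K)$. Let $X_n:S^3\to Y_n$ be the trace, and let $\bX_n:Y_n\to S^3$ be the trace with orientation and direction reversed. Each contains a capped Seifert surface $\Sigma_n$. We orient these so that the Seifert surfaces cancel in $\bX_n\cup X_{n'}$. We consider two families of bundle data on $X_n$ and $\bX_n$:
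\[
(+)\quad w\cdot\Sigma_n\equiv n\pmod2,\qquad\qquad(-)\quad w\cdot\Sigma_n\equiv n+1\pmod 2.
\]
The bundle on $Y_n$ is nontrivial exactly when $n$ is even and the sign is $-$. Write $H_n^\pm(K)$ and $\bH_n^\pm(K)$ for the resulting groups. We omit the sign or the knot when it is fixed.

Let $F_n:R\to H_n$ and $G_n:H_n\to R$ be the maps of $X_n$ and $\bX_n$. Inserting $e^{t\mu(\Sigma_n)}$ gives series
\[
F_n(t)\in (H_n)_\Q[[t]]\qquad\text{and}\qquad\Phi_\alpha(t)\in R_\Q[[t]]\quad(\alpha\in H_n),
\]
with constant terms $F_n(1_R)$ and $G_n(\alpha)$, respectively.

\begin{lem}\label{lem:triangle}
For each sign and each $n$, there are $R$-linear maps $W_n,W'_n:H_n\to H_{n+1}$ such that
\begin{gather*}
\im F_n=\ker W'_n,\qquad\im W_n=\ker G_{n+1},\qquad\im G_{n+1}=\ker F_n,\\
\Phi_{W_n\alpha}=S\,\Phi_\alpha,\qquad W_n'F_n(t)=S\,F_{n+1}(t).
\end{gather*}
Over $\F$ we have $\dim\bH_{n+1}-\dim\bH_n=2\operatorname{rank}G_{n+1}-2$. In particular, this difference is at most $2$, with equality exactly when $G_{n+1}$ is onto over $\F$.
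\end{lem}
\begin{proof}
Floer's exact triangle \cite[Theorem 2.1]{Sca} relates $S^3$, $Y_n$ and $Y_{n+1}$. It holds with trivial bundles on all three, and also with the nontrivial bundle on the even surgery \cite[\S2.2]{LY1}.

Let $W$ be the middle cobordism. Then $W\cup\bX_{n+1}$ is a blow-up of $\bX_n$, with $\Sigma_{n+1}=\Sigma_n\pm E$. Likewise $X_n\cup W$ is a blow-up of $X_{n+1}$, with $\Sigma_n=\Sigma_{n+1}\pm E$. In the triangle the bundle is odd on these exceptional spheres. So the two versions of the triangle use the families $+$ and $-$, respectively.

The blow-up formula gives the last two identities up to automorphisms of $H_n$ and $H_{n+1}$. These automorphisms come from signs and from identifications of bundles along the boundary. Absorb them into the map of $W$, on the source side to define $W_n$ and on the target side to define $W'_n$. This does not change $\im W_n$ or $\ker W_n'$. The dimension count is exactness over $\F$, since $\dim\bH(S^3)=2$.
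\end{proof}

\begin{lem}\label{lem:satellite}
Suppose $K$ is the satellite of $K_1$ formed using the framing $n_1$, with a pattern $K_2$ of winding number $p$. Let $n=p^2n_1+n_2$. For $\alpha_i\in H_{n_i}(K_i)$, there is $\alpha\in H_n(K)$ with
\[
\Phi_\alpha(t)=\Phi_{\alpha_1}(pt)\,\Phi_{\alpha_2}(t).
\]
The family of $\alpha$ is determined by $w\cdot\Sigma_n\equiv p\,w\cdot\Sigma_{n_1}+w\cdot\Sigma_{n_2}$. The same holds over $\F$ at $t=0$.
\end{lem}
\begin{proof}
In $X_{n_1}(K_1)\natural X_{n_2}(K_2)$, slide the strands of $K_2$ that cross a meridian disk of the pattern torus over the handle of $K_1$. This embeds $X_n(K)$, with $\Sigma_n=p\Sigma_{n_1}+\Sigma_{n_2}$. The complement is a cobordism from $Y_{n_1}(K_1)\#Y_{n_2}(K_2)$ to $Y_n(K)$. Its composite with $\bX_n(K)$ is $\bX_{n_1}(K_1)\natural\bX_{n_2}(K_2)$. Apply it to the product of $\alpha_1$ and $\alpha_2$.
\end{proof}

\subsection{Dimension formulae for Dehn surgeries}\label{subsec:known}
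We use the following results for a nontrivial knot $K$ of genus $g$.
\begin{enumerate}
\item\label{k1} \cite[Theorem 1.4]{LY2} If $\ish(S^3_r(K);\Z)$ has no $2$-torsion for some $r>0$, then $K$ is an instanton L-space knot and $r>2g-1$.
\item\label{k2} \cite{BS-conc} If $K$ is an instanton L-space knot, then
\[
\dim\ish(S^3_{p/q}(K);\C)=q(2g-1)+|p-q(2g-1)|.
\]
\item\label{k3} \cite{LY3} There are integers $r_2(K)$ and $M(K)$ such that
\[
\dim\ish(S^3_{p/q}(K);\F)=q\,r_2(K)+|p-qM(K)|,
\]
except possibly when $p/q=M(K)$ is an even integer.
\item\label{k4} \cite[Theorem 1.9]{LY0} If $K$ is an instanton L-space knot, the nonzero coefficients of $\Delta_K$ alternate between $1$ and $-1$, starting with $T^g$. Hence $0\le V_s-V_{s+1}\le1$, and $V_s=0$ exactly when $s\ge g$.
\item\label{k5} \cite[\S7]{KM-sut}, \cite[Corollary 1.2]{Lim} Let $w$ be the nontrivial bundle data on $Y_0$. The eigenvalues of $z$ on $I(Y_0,w;\C)$ are $\pm2$. The generalized $(2s,2)$-eigenspace of $(\mu(\Sigma_0),z)$ has Euler characteristic $V_{|s|}$, up to an overall sign.
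\end{enumerate}

\begin{lem}\label{lem:large}
We have $r_2(K)\ge M(K)$. A nontrivial knot is torsion-averse if and only if equality holds. In that case $\dim\ish(Y_n;\F)=n$ for all large $n$.
\end{lem}
\begin{proof}
The Euler characteristic of $\ish(S^3_{p/q}(K))$ is $|p|$ \cite{Sca}. So \eqref{k3} for large integers gives the inequality. It also shows that equality is equivalent to the last assertion, which excludes $2$-torsion for large $n$.

Conversely, suppose there is no $2$-torsion at $p/q>0$. By \eqref{k1} and \eqref{k2}, the dimension over $\F$ at this slope is $p$. If $q=1$, the surgery triangle gives dimension $n$ for all $n\ge p$. If $q>1$, then \eqref{k3} gives $p\ge p+q(r_2-M)$.
\end{proof}

\section{The invariant $m(K)$}
In this section, we justify Definition \ref{defn:m} and prove Theorem \ref{thm:bounds}. Let $\widehat P_\pm$ be the completed local ring of $P\otimes\C$ at $p_\pm$. Put $\omega_+=2$ and $\omega_-=2i$. The first part of the next lemma is the classical Birkhoff normal form.

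\begin{lem}\label{lem:normal}
There are coordinates with $\widehat P_\pm=\C[[a,b]]$, $u\mp8=ab$ and
\[
\partial=\omega(ab)(a\partial_a-b\partial_b),\qquad\omega(0)=\omega_\pm.
\]
For an instanton L-space knot, $\fa_\pm$ is the unique $\partial$-stable ideal of finite codimension such that, for all $s\in\Z$, the generalized $s\omega_\pm$-eigenspace of $\partial$ on $\widehat P_\pm/\fa_\pm$ has dimension $V_{|s|}$.
\end{lem}
\begin{proof}
We have $u\mp8=4(x\mp1)^2/x-v^2$, so $u\mp8=ab$ for suitable coordinates. Since $\partial u=0$, we have $\partial=hD$ for some series $h$, where $D=a\partial_a-b\partial_b$. The linearization of \eqref{eq:flow} has eigenvalues $\omega_\pm$ and $-\omega_\pm$. After exchanging $a$ and $b$ if necessary, $h(0)=\omega_\pm$.

Give $a^ib^j$ the weight $i-j$. Let $1/\omega$ be the weight-zero part of $1/h$. Then $\omega/h-1=D\gamma$ for some series $\gamma$, and the coordinates $ae^{\gamma},be^{-\gamma}$ have the required form.

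On the part of weight $s$, the operator $\partial$ is multiplication by $s\omega(ab)$. On any finite-dimensional quotient of this part it has the single eigenvalue $s\omega_\pm$. So a stable ideal of finite codimension is the sum of its weight parts. Each weight part of $\widehat P_\pm$ is free of rank one over $\C[[ab]]$, so a submodule of it is determined by its codimension. By \eqref{k4} in \S\ref{subsec:known}, the weight $s$ part of $\fa_\pm$ has codimension exactly $V_{|s|}$.
\end{proof}

Thus $I=I_K$ depends only on $\Delta_K$. The ring $P/I$ has no $\Z$-torsion, and $I$ contains powers of $x^2-1$ and of $v$. So the image of $I$ in $P/(2,v)=\F[x^{\pm1}]$ is generated by $(x-1)^k$ for some $k$, and $m=2k$.

\begin{lem}\label{lem:even}
The integer $k$ is even. There is a polynomial $f(x,u)\in I\cap\Z[x,u]$ such that $f(x,0)$ modulo $2$ vanishes to order exactly $k$ at $x=1$.
\end{lem}
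\begin{proof}
The substitution $(x,v)\mapsto(-x,iv)$ exchanges $p_+$ and $p_-$ and rescales $\partial$ by $\pm i$. By Lemma \ref{lem:normal}, it exchanges $\fa_+$ and $\fa_-$. Hence $I$ is homogeneous for the $\Z/4$-grading with $\deg v=1$ and $\deg x=2$. Its image in $\F[x^{\pm1}]$ is therefore generated by polynomials in $x^2$. These are squares, so $k$ is even.

Take an element of $I$ that maps to $(x-1)^k$, and take its even part in $v$. This part lies in $I\cap\Z[x^{\pm1},u]$ and has the same image. Multiply it by a power of $x$, and note that $u\in(2,v)$.
\end{proof}

\noindent{\bf Theorem \ref{thm:bounds}.} {\it The integer $m$ is divisible by $4$, and $m\ge\max\{4d,2g\}$. If $8\nmid g$, then $m>2g$.}
\begin{proof}
Divisibility is Lemma \ref{lem:even}. Every element of $\fa_\pm$ vanishes to order at least $d$ at $p_\pm$. So setting $v=0$ in an element of $I$ gives a multiple of $(x^2-1)^d$ in $\Z[x^{\pm1}]$. Hence $k\ge2d$.

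Let $f$ be as in Lemma \ref{lem:even}. On the branch $b=0$ of the curve $u=\pm8$, the function $x\mp1$ is a uniformizer and $\fa_\pm$ restricts to $(a^g)$. Thus
\[
f(x,\pm8)=(x\mp1)^gh_\pm(x)\quad\text{with }h_\pm\in\Z[x],
\]
and $k\ge g$. Suppose $k=g$. Then $h_\pm(1)$ are odd. Since $f(x,8)\equiv f(x,-8)\pmod{16}$, uniqueness in the Weierstrass preparation theorem over $\Z/16$ gives $(x-1)^g\equiv(x+1)^g\pmod{16}$. The coefficient of $x^{g-1}$ shows that $8\mid g$.
\end{proof}

\section{The ideal of a knot}
For $n\ge1$ and $\alpha\in H_n^\pm(K)$, put
\[
\varphi_\alpha=S^{-n}\Phi_\alpha=G_n(\alpha)t^{-n}+\cdots\in R_\Q((t)).
\]
Let $J_n^\pm(K)$ be the $R$-module of these series, and let $J^\pm(K)=\bigcup_nJ_n^\pm(K)$. Lemma \ref{lem:triangle} shows that
\begin{equation}\label{eq:descend}
J_n^\pm=\{\varphi\in J_{n+1}^\pm:\varphi\text{ has a pole of order at most }n\}.
\end{equation}
Lemma \ref{lem:satellite} for connected sums shows that
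\begin{equation}\label{eq:product}
J^{e}_n(K)\cdot J^{e'}_{n'}(U)\subset J^{ee'}_{n+n'}(K)\qquad\text{for signs }e,e'.
\end{equation}
The goal of this section is to compute $J^-(K)$ when $K$ is torsion-averse.

\subsection{Elliptic functions}
Define $\Q[z]$-submodules of $\Q[z]((t))$ by
\[
O^+=\Q[z,x]\oplus\Q[z,x]\,\xi\eta,\qquad O^-=\Q[z,x]\,\xi\oplus\Q[z,x]\,\eta.
\]
Both are stable under $\partial$. By \eqref{eq:curve}, $O^+$ is a ring and $O^-$ is a module over it. We also have $O^+[x^{-1}]=P_\Q$ and $O^-[x^{-1}]=\xi P_\Q$.

\begin{lem}\label{lem:model}
Suppose $n\ge2$ and $\psi\in\{\xi^n,-\xi^{n-2}\eta\}$. Choose the sign so that $\psi\in O^\pm$. Then $\psi\in J^\pm_n(U)_\Q$, and there is an $R$-linear map $L:H_{-n}^\pm(U)_\Q\to R_\Q$ with $LF_{-n}(t)=S^n\psi$.
\end{lem}
\begin{proof}
Blow up $[0,1]\times S^3$ at $n$ points. The class $\Sigma=E_1+\dots+E_n$ is represented by a sphere of square $-n$. Cutting along the boundary of its neighborhood, we can write the blown-up cylinder as a cobordism followed by $\bX_n(U)$. We can also write it as $X_{-n}(U)$ followed by a cobordism.

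Take $w$ even on every $E_i$ and insert $e^{t\mu(\Sigma)}$. This gives $B^n=S^n\xi^n$. Now take $w$ odd on $E_2$ only, and also insert $\mu(E_1-E_2)$, a class carried by the complement of the sphere. This gives $\pm B^{n-2}(B'S-BS')=\pm S^n\xi^{n-2}\eta$. In both cases the parity of $w\cdot\Sigma$ is that of the stated family.
\end{proof}

\begin{prop}\label{prop:unknot}
There is $c\in R_\Q$ with the following properties. Put $y=\eta+c\xi$. For $n\ge1$, the map $\varphi$ is injective on $H_n^\pm(U)$. Its image is the free $R$-module $\cO_n^\pm$ spanned by the elements of pole order at most $n$ in the list
\[
(+)\quad x^j,\ x^j\xi y,\qquad\qquad(-)\quad x^j\xi,\ x^jy\qquad\qquad(j\ge0).
\]
Moreover $2c$ and $z+c^2$ lie in $R$.
\end{prop}
The pole orders in the list are $0,2,3,4,\dots$ for $+$ and $1,2,3,\dots$ for $-$. All leading coefficients are $\pm1$.
\begin{proof}
The cobordism $\bX_1(U)$ is the blown-up cylinder. So $H_1^\pm(U)\cong R$, with $J_1^+=R$ and $J_1^-=R\xi$.

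For $n\ge2$, Lemma \ref{lem:model} shows that $G_n$ is onto over $\Q$ in both families. Hence $H_n^\pm(U)$ has rank $2n$ over $\Lambda$. Lemma \ref{lem:triangle} gives $\dim\bH_n^\pm(U)\le2n$. So equality holds, these groups are minimal, and $G_n$ is onto over $\F$. By Nakayama's lemma, $G_n$ is onto over $\Lambda$. By induction $\varphi$ is injective, and the coefficient of $t^{-n}$ identifies $J_n/J_{n-1}$ with $R$.

Choose $y\in J_2^-(U)$ with leading coefficient $-1$. Since $\eta\in J_2^-(U)_\Q$, we get $y-\eta\in J_1^-(U)_\Q=R_\Q\xi$. This defines $c$. By \eqref{eq:product}, all listed elements lie in $J^\pm(U)$, and they form a basis because of their leading terms. Finally, $y^2\in J^+(U)$ and
\[
y^2=x^2+1-(z+c^2)x+2c\,\xi y.\qedhere
\]
\end{proof}

Write $\cO^\pm=\bigcup_n\cO_n^\pm$, so that $\cO^\pm_\Q=R_\Q\otimes_{\Q[z]}O^\pm$.

\begin{prop}\label{prop:local}
Suppose $K$ is any knot and $n\ge1$. Then $J_n^\pm(K)\subset\cO_n^\pm$, and $\varphi:H_n^\pm(K)\to\cO_n^\pm$ becomes an isomorphism after tensoring with $\Lambda_{(2)}$. In particular, $H_n^\pm(K)$ has rank $2n$ over $\Lambda$.
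\end{prop}
\begin{proof}
Suppose $K'$ is obtained from $K$ by a crossing change. After exchanging their names if necessary, this change is $(-1)$-surgery on an unknot $\gamma$ having linking number zero with $K$. The curve $\gamma$ bounds a genus-one surface in the complement of $K$.

Consider the surgery triangle for $\gamma\subset Y_n(K)$, with the extra bundle data placed on the zero-surgery. That manifold contains a torus on which $w$ is odd. By Lemma \ref{lem:torus}, the $2$-handle map $H_n(K)\to H_n(K')$ is an isomorphism over $\Lambda_{(2)}$. The composite of this cobordism with $\bX_n(K')$ is a blow-up of $\bX_n(K)$, with $w\cdot E$ even and with the same class $\Sigma_n$. So this isomorphism intertwines the maps $\varphi$, up to an automorphism of $H_n(K)$.

By unknotting $K$ and using Proposition \ref{prop:unknot}, we see that $\varphi$ identifies $H_n^\pm(K)\otimes\Lambda_{(2)}$ with $\cO_n^\pm\otimes\Lambda_{(2)}$. Thus the coordinates of $\varphi_\alpha$ in the listed basis lie in $R\otimes\Lambda_{(2)}$. They also lie in $R_\Q$, because $\varphi_\alpha\in R_\Q((t))$ and the basis elements have distinct pole orders and unit leading coefficients. Finally, $\Lambda_{(2)}\cap\Lambda_\Q=\Lambda$.
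\end{proof}

\subsection{Residues and the zero-surgery}

\begin{lem}\label{lem:sphere}
Suppose a cobordism contains an embedded sphere $\Sigma$ with $\Sigma\cdot\Sigma=-n<0$ and $w\cdot\Sigma\equiv n\pmod2$. Let $\Psi(t)$ be its map with $e^{t\mu(\Sigma)}$ inserted. Then $\Res_{t=0}S^{-n}\Psi(t)=0$.
\end{lem}
\begin{proof}
The cobordism factors through the boundary connected sum of a cylinder with a neighborhood of $\Sigma$. By the product structure, it suffices to show that
\[
\rho_n=\Res S^{-n}F_{-n}(t)\in H^+_{-n}(U)_\Q
\]
vanishes. For $n=1$ this holds because $F_{-1}(t)=\pm S$.

Suppose $n\ge2$. Lemma \ref{lem:triangle} and induction give $W'_{-n}\rho_n=\rho_{n-1}=0$. So $\rho_n=F_{-n}(\beta)$ for some $\beta\in R_\Q$. Apply the map $L$ of Lemma \ref{lem:model} for the sign $+$. Since $S^n\psi$ has constant term $1$, we get $\beta=\Res\psi$. If $n$ is even, then $\psi=\xi^n$ is even in $t$. If $n$ is odd, then $\psi=-\xi^{n-2}\eta$ is a derivative. In both cases $\beta=0$.
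\end{proof}

Let $A=I(Y_0,w;\Q)$ with $w$ nontrivial, and let $\mu=\mu(\Sigma_0)$. Let $e_0\in A$ be the relative invariant of $X_0\cup B^4$. Define a $\Q[z]$-linear map
\[
\rho:O^-\to A,\qquad\rho(f)=\Res_{t=0}f(t)\,e^{t\mu}e_0,
\]
and let $N=\ker\rho$. We have $\rho(\xi)=e_0$ and $\rho(\partial f)=-\mu\rho(f)$. Under \eqref{eq:fukaya}, the series $F_0(t)$ of the family $-$ corresponds to $e^{t\mu}e_0\otimes1$. So $1\otimes\rho$ is the map
\[
\cO^-_\Q\to (H_0^-)_\Q,\qquad f\mapsto\Res f(t)F_0(t).
\]

\begin{prop}\label{prop:residue}
For any knot, $J^-(K)_\Q=R_\Q\otimes_{\Q[z]}N$. If $K$ is torsion-averse, then $\rho$ is onto.
\end{prop}
\begin{proof}
By flatness, $R_\Q\otimes N$ is the kernel of $1\otimes\rho$. In the composite $\bX_n\cup X_0$, the two core disks form a sphere. It has class $\Sigma_n+\Sigma_0$ and square $-n$, and its pairing with $w$ is $(n+1)+1\equiv n$. Lemma \ref{lem:sphere} gives $\Res\varphi_\alpha F_0(t)=0$ for all $\alpha\in H_n^-$.

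For the converse, put $\Theta_j=W'_{j-1}\cdots W'_0$, so that $\Theta_jF_0(t)=S^jF_j(t)$. Suppose $f=\beta t^{-n}+\cdots$ lies in the kernel, with $n\ge1$. Then
\[
0=\Theta_{n-1}\Res fF_0(t)=\Res fS^{n-1}F_{n-1}(t)=F_{n-1}(\beta).
\]
By exactness, $\beta=G_n(\alpha)$ for some $\alpha\in(H_n^-)_\Q$. Then $f-\varphi_\alpha$ lies in the kernel and has a pole of lower order. An element of $\cO^-_\Q$ without a pole is zero, so induction gives $f\in J^-(K)_\Q$.

Now suppose $K$ is torsion-averse, and let $n$ be large and odd. By Lemmas \ref{lem:compare} and \ref{lem:large} and Proposition \ref{prop:local}, $Y_n$ is minimal, so $H_n^-$ is free. The module $(H_0^-)_\Q$ is killed by a power of $z^2-4$. Hence $\Theta_n$ vanishes on it.

The map $\Theta_j$ sends the coefficient of $t^j$ in $F_0(t)$ to $F_j(1_R)$, which generates $\ker W'_j$. By induction on $j$, the kernel of $\Theta_j$ over $\Q$ is contained in the $R_\Q$-span of the coefficients of $F_0(t)$. These coefficients lie in the image of $1\otimes\rho$, since $\im\rho$ contains $e_0$ and is stable under $\mu$. Thus $R_\Q\otimes\operatorname{coker}\rho=0$. The cokernel is supported at $z=\pm2$, so it is zero.
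\end{proof}

\begin{prop}\label{prop:rational}
Suppose $K$ is torsion-averse. Then $N=O^-\cap\xi\,(I_K)_\Q$ inside $\xi P_\Q$.
\end{prop}
\begin{proof}
We first show that $N$ is an $O^+$-submodule. For $h\in O^+$, consider the $\Q[z]$-linear map $N\to A$ given by $f\mapsto\rho(hf)$. It vanishes after tensoring with $R_\Q$, by \eqref{eq:product} and Proposition \ref{prop:residue}. Its image is supported at $z=\pm2$, so the map is zero.

The annihilator of $O^-/N$ in $O^+$ is a $\partial$-stable ideal of finite codimension. In characteristic zero, every maximal ideal containing such an ideal is also $\partial$-stable. Such a maximal ideal cannot contain $x$, since $\partial^2x=6x^2-4zx+2$. So $x$ is invertible on $O^-/N$. It follows that $N=O^-\cap\xi\fb$ for an ideal $\fb\subset P_\Q$, and that $\xi P_\Q/\xi\fb\cong A$.

Since $\partial(\xi f)=\xi(\partial f+vf/2)$, the ideal $\fb$ is $\partial$-stable. Hence $P_\Q/\fb$ is supported at the zeros $p_\pm$ of $\partial$, where $z=\pm2$. Choose a square root of $x$ in $\widehat P_\pm$. Multiplication by $\xi/\sqrt x$ identifies $\widehat P_\pm/\fb$ with the generalized $(\pm2)$-eigenspace of $z$ on $A\otimes\C$, and it carries $\partial$ to $-\mu$.

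Since $\rho$ is onto, $A$ is generated by $e_0$ under $z$ and $\mu$. So $A$ lies in a single $\Z/2$-grading. By \eqref{k5} in \S\ref{subsec:known}, the generalized $(2s,2)$-eigenspace of $(\mu,z)$ has dimension $V_{|s|}$. The same holds for the $(2is,-2)$-eigenspace, because $\mu$ and $z$ have degrees $2$ and $4$ in the $\Z/8$-grading. Lemma \ref{lem:normal} now gives $\fb\widehat P_\pm=\fa_\pm$. Hence $\fb=(I_K)_\Q$.
\end{proof}

\subsection{The integral ideal}
Let $\cA=\cO^+[x^{-1}]$. This ring is free over $R[x^{\pm1}]$ with basis $1,\xi y$, and $\cO^-[x^{-1}]=\xi\cA$. It contains $v=2\xi y/x-2c$, so it is a $P$-algebra. The element $u\in P$ maps to the scalar $u\in\Lambda$.

\begin{prop}\label{prop:integral}
Suppose $K$ is torsion-averse and $I=I_K$. Then $J^-(K)=\cO^-\cap\xi I\cA$ and $J^+(K)\subset I\cA$.
\end{prop}
\begin{proof}
Propositions \ref{prop:residue} and \ref{prop:rational} give $J^-(K)_\Q=\cO^-_\Q\cap\xi I\cA_\Q$. For the first assertion, it therefore suffices to show that neither $\cA/I\cA$ nor $\cO^-/J^-(K)$ has $2$-torsion.

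The sequence $x-1,2,v$ is regular on $\cA$. Indeed, $\cA/(x-1,2)$ is free over $R/2$, and $v^2$ acts on it as the nonzerodivisor $u$. These three elements generate a maximal ideal of the regular ring $P$. Any maximal ideal of $\cA$ containing $2$ and $I$ contains them. By the local criterion for flatness, $\cA$ is flat over $P$ at such a maximal ideal. Since $P/I$ has no $2$-torsion, neither does $\cA/I\cA$.

For large odd $n$, the module $H_n^-$ is free, as shown above. By Proposition \ref{prop:local}, $\varphi:H_n^-\to\cO_n^-$ is a map between free $\Lambda$-modules of equal rank, and its determinant is not divisible by $2$. So it is injective modulo $2$, and its cokernel has no $2$-torsion. Taking the union over $n$ proves the same for $\cO^-/J^-(K)$.

The second assertion follows from the first, because $\xi J^+(K)\subset J^-(K)$.
\end{proof}

\begin{cor}\label{cor:threshold}
Suppose $K$ is torsion-averse, $m=m(K)$ and $n\ge1$.
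\begin{enumerate}
\item If $G_n:H_n^\pm\to R$ is onto, then $n\ge m$. If the sign is $+$, then also $n\ne m+1$.
\item The map $G_n:H_n^-\to R$ is onto for every $n>m$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $m=2k$.

(1) Choose $\varphi\in J_n^\pm(K)$ whose coefficient of $t^{-n}$ is $1$. Reduce its coordinates modulo the maximal ideal of $R$. This ideal contains $2c$, since $(2c)^2=4(z+c^2)-u$. So $v$ reduces to zero, and $I\cA$ reduces to the ideal generated by $(x-1)^k$. By Proposition \ref{prop:integral}, the reduction of $\varphi$ is divisible by $(x-1)^k$ in the free $\F[x]$-module $\cO^\pm\otimes_R\F$. Multiplication by $x$ raises the pole order of each basis element by $2$. Hence $n-2k$ is one of the pole orders in Proposition \ref{prop:unknot}. These are nonnegative, and $1$ does not occur for the sign $+$.

(2) Let $f$ be as in Lemma \ref{lem:even}. By Weierstrass preparation, $f=f_0h$ in $\Z_2[[u]][x]$, where $f_0$ is monic of degree $k$ in $x$ and $h|_{x=1}$ is a unit. The ring $\cA/I\cA$ is finite over $\Lambda$, and each of its maximal ideals contains $\fm$ and $x-1$. So $h$ is a unit in this ring, and $f_0\in I\cA$.

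By Proposition \ref{prop:integral}, the series $x^j\xi f_0$ and $x^jyf_0$ lie in $J^-(K)$ for $j\ge0$. They have unit leading coefficients, and their pole orders are all the integers greater than $2k$. Now apply \eqref{eq:descend}.
\end{proof}

\section{$2$-torsion in Dehn surgeries}

\subsection{The threshold slope}
We can now prove the main theorem.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\it Suppose $K$ is torsion-averse and $m=m(K)$. Then $\dim\ish(S^3_{p/q}(K);\F)$ equals $qm+|p-qm|$ for $p/q\neq m$ and $m+2$ for $p/q=m$. There is no $2$-torsion exactly when $p/q>m$.}
\begin{proof}
By Lemma \ref{lem:large} we have $r_2(K)=M(K)$, which we denote by $M$. We show that $M=m$.

By Corollary \ref{cor:threshold}(2), the map $G_n$ of the family $-$ is onto over $\F$ for $n>m$. So $\dim\bH_n^-=\dim\bH_{n-1}^-+2$ in this range. We also know that $\dim\bH_n^-=2n$ for large odd $n$. Therefore $\dim\bH_n^-=2n$ for all $n\ge m$. Since $m$ is even, Lemmas \ref{lem:compare} and \ref{lem:triangle} give
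\[
\dim\ish(Y_{m+1};\F)=m+1\qquad\text{and}\qquad\dim\ish(Y_{m-1};\F)\le m+1.
\]
By \eqref{k3} in \S\ref{subsec:known}, the inequality says that $M+|m-1-M|\le m+1$. Hence $M\le m$.

Suppose that $\dim\ish(Y_m;\F)=m$. Then $\dim\bH_m^+=2m$ and $\dim\bH_{m+1}^+=2m+2$. So $G_{m+1}$ is onto over $\F$ in the family $+$. Since $Y_{m+1}$ is minimal, it is also onto over $\Lambda$. This contradicts Corollary \ref{cor:threshold}(1).

Thus $\dim\ish(Y_m;\F)>m$. This dimension is even and at most $m+2$, so it equals $m+2$. If $M<m$, then \eqref{k3} would give the dimension $m$. Hence $M=m$, and the dimension formula follows.

Finally, $m>2g-1$ by Theorem \ref{thm:bounds}. Comparing with \eqref{k2} in \S\ref{subsec:known}, the dimensions over $\F$ and $\C$ agree exactly when $p/q>m$. The universal coefficient theorem completes the proof.
\end{proof}

\subsection{Lens space surgeries}
If $Y$ is the double branched cover of a non-split alternating link, then $\ish(Y;\Z)$ is free \cite[Corollary 1.2]{Sca}. So the knots in Theorem \ref{thm:lens}, and in particular the positive torus knots, are torsion-averse.

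\begin{lem}\label{lem:twist}
For $n\ge2$ we have $m(T_{n,n+1})\le4\lfloor n^2/4\rfloor$.
\end{lem}
\begin{proof}
The knot $T_{n,n+1}$ is the satellite of the $1$-framed unknot with the unknotted pattern $T_{n,1}$. Apply Lemma \ref{lem:satellite} with $n_1=n_2=1$. It gives a class in $H_{n^2+1}(T_{n,n+1})$ with series $B(nt)B(t)$, so $G_{n^2+1}$ is onto. Corollary \ref{cor:threshold}(1) gives $m\le n^2+1$, and $m$ is divisible by $4$.
\end{proof}

\noindent{\bf Theorem \ref{thm:lens}.} {\it Suppose $S^3_p(K)$ is the double branched cover of an alternating link, with changemaker vector $\sigma$. Then $m(K)=4d(K)=p-o(\sigma)$, where $o(\sigma)$ is the number of odd entries of $\sigma$.}
\begin{proof}
The surgery is a Heegaard Floer L-space and bounds a sharp $4$-manifold \cite{OS-double}. By \cite[Lemma 2.5]{Gr}, the vector $\sigma\in\Z^\ell$, whose entries we take to be nonnegative, satisfies $\sigma\cdot\sigma=p$ and
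\begin{equation}\label{eq:greene}
8V_{|s|}=\min\{\kappa\cdot\kappa-\ell:\ \kappa\in(2\Z+1)^\ell,\ \kappa\cdot\sigma\equiv p-2s\pmod{2p}\}\qquad\text{for }|s|\le p/2.
\end{equation}

We first bound $d(K)$ from below. The minimum defining $d(K)$ is attained for some $0\le s\le g$, and $g\le p/2$ by \eqref{k1} in \S\ref{subsec:known}. Let $\kappa$ attain the minimum in \eqref{eq:greene} for this $s$. The congruence gives $|\kappa\cdot\sigma|\ge p-2s$. The vectors $\kappa\pm\sigma$ each have $\ell-o(\sigma)$ odd entries, so
\[
\kappa\cdot\kappa-2|\kappa\cdot\sigma|+p\ge\ell-o(\sigma).
\]
It follows that $4d(K)=4s+8V_s\ge p-o(\sigma)$.

We next bound $m(K)$ from above. The semigroup of $T_{n,n+1}$ is the union of the intervals $[jn,jn+j]$. So the ideal $\fa_\pm$ of this knot is generated by the monomials
\[
a^{\binom{n-j}{2}}b^{\binom{j+1}{2}}=a^{(n^2-\lambda n)/2}(ab)^{(\lambda^2-1)/8},\qquad 0\le j<n,\quad\lambda=2j+1.
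\]
Multiply one such generator, with $n=\sigma_i$ and $\lambda=\kappa_i$, for each entry $\sigma_i\ge2$. Put $\kappa_i=1$ for the other entries. The product is
\[
a^s(ab)^{(\kappa\cdot\kappa-\ell)/8},\qquad\text{where }2s=p-\kappa\cdot\sigma\text{ and }|s|\le p/2.
\]
If $s\ge0$, this lies in the ideal $\fa_\pm$ of $K$ by \eqref{eq:greene}. The case $s<0$ follows, since all the ideals are symmetric in $a$ and $b$. Hence $I_K$ contains the product of the ideals $I_{T_{\sigma_i,\sigma_i+1}}$. Lemma \ref{lem:twist} gives
\[
m(K)\le\sum_i4\lfloor\sigma_i^2/4\rfloor=p-o(\sigma).
\]
Since $4d(K)\le m(K)$ by Theorem \ref{thm:bounds}, all three quantities agree.

For torus knots with $p<q$, we have $\Upsilon_{T_{p,q}}=\Upsilon_{T_{p,q-p}}+\Upsilon_{T_{p,p+1}}$ \cite{FK}. The monomials above show that $d(T_{n,n+1})=\lfloor n^2/4\rfloor$. So a square of side $n$ in the dissection contributes $4\lfloor n^2/4\rfloor$ to $m(T_{p,q})$. The areas of the squares sum to $pq$, which gives the formula in the introduction.
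\end{proof}

\subsection{Cables}
Here we use \cite[Theorem 1.3]{GME}, which sharpens \eqref{k3} in \S\ref{subsec:known}. For every knot, $M(K)$ is divisible by $4$, and the formula in \eqref{k3} holds for all slopes and bundles with one exception. The exception is the trivial bundle at the slope $M(K)$, where the dimension is $r_2(K)+2$. By Lemmas \ref{lem:compare} and \ref{lem:triangle}, the following hold over $\F$:
\begin{itemize}
\item in the family $-$, the map $G_n$ is onto if and only if $n>M(K)$;
\item in the family $+$, the map $G_{M(K)}$ is onto.
\end{itemize}
The formula also shows that $M$ changes sign under mirroring.

\medskip
\noindent{\bf Theorem \ref{thm:cable}.} {\it Suppose $K$ is nontrivial. Then $K_{p,q}$ is torsion-averse if and only if $K$ is torsion-averse and $q\ge p\,m(K)-1$. In that case $m(K_{p,q})=p^2m(K)+m(T_{p,q-pm(K)})$.}
\begin{proof}
Put $M=M(K)$, $q'=q-pM$, $T=T_{p,q'}$ and $C=K_{p,q}$. Then $C$ is the satellite of $K$ with framing $M$ and pattern $T$.

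Apply Lemma \ref{lem:satellite} over $\F$. Use $n_1=M$ in the family $+$, and $n_2=M(T)+1$ in the family $-$. Since $M$ is even, the resulting class lies in the family $-$. So $G_{p^2M+M(T)+1}$ is onto for $C$, and $M(C)\le p^2M+M(T)$. The mirror knots give the reverse inequality. Thus
\begin{equation}\label{eq:Mcable}
M(C)=p^2M+M(T).
\end{equation}

For $e=\pm1$, we have $S^3_{pq+e}(C)\cong S^3_{(pq+e)/p^2}(K)$ by \cite[Corollary 7.3]{Go}. The same holds for $T$ as a cable of the unknot. Choose $e$ with $pq'+e\ne M(T)$. The dimension formula and \eqref{eq:Mcable} give
\begin{align*}
r_2(C)+|pq'+e-M(T)|&=p^2r_2(K)+|pq'+e|,\\
r_2(T)+|pq'+e-M(T)|&=|pq'+e|.
\end{align*}
Hence $r_2(C)=p^2r_2(K)+r_2(T)$, and
\[
r_2(C)-M(C)=p^2\bigl(r_2(K)-M(K)\bigr)+\bigl(r_2(T)-M(T)\bigr).
\]
By Lemma \ref{lem:large}, both terms on the right are nonnegative, and the first vanishes exactly when $K$ is torsion-averse. The second vanishes when $T$ is the unknot or a positive torus knot. It is positive when $T$ is a negative torus knot, since then $M(T)<0<r_2(T)$. So it vanishes exactly when $q'\ge-1$. Finally, $M=m$ for torsion-averse knots by Theorem \ref{thm:main}, and \eqref{eq:Mcable} becomes the stated formula.
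\end{proof}

\begin{exmp}
The $(2,q)$-cable of $T_{2,3}$ is torsion-averse exactly when $q\ge7$. For $q=3,5$ it is still an instanton L-space knot, because its $(2q-1)$-surgery is the $(2q-1)/4$-surgery on $T_{2,3}$. Its mirror is then not an instanton L-space knot, so all its nonzero surgeries have $2$-torsion.

For $q=7$, Theorem \ref{thm:cable} gives $m=16$. As a check, we show directly from Definition \ref{defn:m} that the value $4d=12$ is excluded. Here $(V_0,\dots,V_4)=(2,1,1,1,1)$ and $g=5$. Suppose $k=6$, and let $f_0(x,u)$ be the monic factor of degree $6$ in the proof of Corollary \ref{cor:threshold}(2). Then
\[
f_0(x,8)=(x-1)^5(x+\alpha),\qquad f_0(x,-8)=(x+1)^5(x+\beta)
\]
for some $\alpha,\beta\in\Z_2$. Comparing the constant terms and the coefficients of $x^5$ modulo $16$ gives $\beta\equiv3\pmod8$. On the other hand, $f_0$ vanishes to order at least $3$ at $p_+$, so $(u-8)^2$ divides $f_0(1,u)$. Setting $u=-8$ shows that $256$ divides $32(1+\beta)$. This gives $\beta\equiv7\pmod 8$, a contradiction.
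\end{exmp}

\end{document}
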